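\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Spherical spaces with equidimensional quotient]
{Spherical homogeneous spaces with equidimensional quotient by a
maximal unipotent subgroup: a proof without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G/H$ be an affine spherical homogeneous space of a connected
semisimple group. Using the classification of such spaces, Avdeev
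proved that if the quotient morphism of $G/H$ by a maximal unipotent
subgroup of $G$ is equidimensional, then the weight cone of $G/H$ is
generated by weights with disjoint supports. We give a short
elementary proof of this theorem, with no classification and no case
analysis. We also extend the theorem to all quasi-affine spherical
homogeneous spaces.
\end{abstract}

\maketitle

\section{Introduction} \label{sec_intro}

Fix a connected semisimple algebraic group $G$ over $\mathbb C$ and a
Borel subgroup $B \subset G$ with unipotent radical~$U$. A
homogeneous space $G/H$ is \textit{spherical} if it contains an open
$B$-orbit. For such a space, both the algebra $\mathbb C[G/H]$ and
its subalgebra ${}^U\mathbb C[G/H]$ of $U$-invariants are finitely
generated (see \cite{Kn1} and \cite{Had}, respectively). The subject
of this paper is the quotient morphism
$$
\pi_U \colon X = \Spec \mathbb C[G/H] \to
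Y = \Spec {}^U\mathbb C[G/H].
$$
As in~\cite{Avd2}, a morphism $M \to N$ of irreducible varieties is
called \textit{equidimensional} if it is surjective and all its
fibers have dimension $\dim M - \dim N$.

The \textit{weight semigroup} $\Lambda_+(G/H)$ is the set of highest
weights of the irreducible $G$-submodules of $\mathbb C[G/H]$. The
convex cone $\mathbb Q_+\Lambda_+(G/H)$ that it generates is the
\textit{weight cone}. The \textit{support} $\Supp\lambda$ of a
dominant weight $\lambda$ consists of the fundamental weights that
enter $\lambda$ with a nonzero coefficient. A quasi-affine spherical
homogeneous space is called \textit{excellent} if its weight
semigroup is generated by weights with pairwise disjoint supports. It
is called \textit{almost excellent} if its weight cone is generated
by elements of $\Lambda_+(G/H)$ with pairwise disjoint supports. For
these notions see~\cite{Avd1}.

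The link between supports and the fibers of $\pi_U$ was found by
Panyushev. In the terminology of~\cite{Avd2}, his results give the
following.

\begin{theorem}[{\cite[Theorems 5.1 and 5.5]{Pan1}}] \label{thm_pan}
For every excellent spherical homogeneous space, $\pi_U$ is
equidimensional. Conversely, a quasi-affine space $G/H$ with
$H \supset U$ is excellent provided that $\pi_U$ is equidimensional
and $Y$ is an affine space.
\end{theorem}

According to~\cite{Avd2}, this theorem was later obtained
independently by Vinberg and Gindikin. The fibers of $\pi_U$ are
studied further in \cite{Pan2} and~\cite{VG}.

Our main purpose is to give a simple proof of the converse for affine
spaces, which is due to Avdeev.

\begin{theorem}[{\cite[Theorem~2]{Avd2}}] \label{thm_main}
Suppose that $G/H$ is an affine spherical homogeneous space for which
$\pi_U$ is equidimensional. Then:

\textup{(a)} $G/H$ is almost excellent;

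\textup{(b)} if moreover $Y$ is isomorphic to an affine space, then
$G/H$ is excellent.
\end{theorem}

The proof in~\cite{Avd2} rests on the classification of affine
spherical homogeneous spaces by Kr\"amer, Mikityuk, Brion, and
Yakimova. Extended weight semigroups and equidimensional actions of
tori reduce the problem to strictly irreducible spaces. The nine
nonexcellent entries in the list of these spaces are then treated one
at a time, using previously computed weight semigroups and highest
weight functions.

The proof below consists of two short arguments. First, we count
divisors through a smooth point of the null fiber of $\pi_U$ and find
that the weight cone is simplicial. Second, we suppose that the
supports of two of its generators meet. From the logarithmic
derivatives of the two highest weight functions we build a regular
function that equals $0$ on one hypersurface and $1$ on another,
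although these hypersurfaces have a common point. Besides the finite
generation of $U$-invariants, we need only textbook facts on normal
varieties and on representations of~$G$.

It is asked in \cite[\S\,1]{Avd2} how far Theorem~\ref{thm_main}
extends to quasi-affine spaces. One more proposition shows that it
extends without any change. We are not aware of an earlier answer to
this question, or of an earlier proof of Theorem~\ref{thm_main} that
avoids the classification.

\begin{theorem} \label{thm_qa}
For every quasi-affine spherical homogeneous space $G/H$, the
following two conditions are equivalent:

\textup{(1)} $\pi_U$ is equidimensional;

\textup{(2)} $G/H$ is almost excellent.

\noindent When they hold, $G/H$ is excellent exactly when $Y$ is
isomorphic to an affine space.
\end{theorem}

The implication $(2) \Rightarrow (1)$ is a known consequence of
Theorem~\ref{thm_pan}; see \cite[Corollary~1]{Avd2}. We include a
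direct proof of it, so that no result of \cite{Avd1}, \cite{Avd2},
or~\cite{Pan1} is used in this paper.

Here is the plan of the paper. After fixing notation in
\S\,\ref{sec_notation}, we deduce Theorem~\ref{thm_main} in
\S\,\ref{sec_reform} from a statement on affine spherical varieties.
That statement is proved in
\S\S\,\ref{sec_cone}--\ref{sec_supports}, and there the proof of
Theorem~\ref{thm_main} ends. The last two sections serve only for
Theorem~\ref{thm_qa}: in \S\,\ref{sec_null} we show that the null
fiber meets the open $G$-orbit, and in \S\,\ref{sec_qa} we finish the
argument.

\section{Conventions and notation} \label{sec_notation}

All varieties and groups are defined over~$\mathbb C$. We choose a
maximal torus $T \subset B$ and write $\mathfrak g$, $\mathfrak b$,
$\mathfrak u$, $\mathfrak t$ for the Lie algebras of $G$, $B$,
$U$,~$T$. Weights are regarded as linear functions on~$\mathfrak t$.
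For each simple root $\alpha$ we choose root vectors $e_\alpha$,
$e_{-\alpha}$ such that $h_\alpha = [e_\alpha, e_{-\alpha}]$ is the
coroot of~$\alpha$. Thus the supports of dominant weights $\lambda$,
$\mu$ meet if and only if $\lambda(h_\alpha) > 0$ and
$\mu(h_\alpha) > 0$ for some simple root~$\alpha$.

From now on, $X$ is any \textit{affine spherical variety}, that is,
an irreducible normal affine $G$-variety with an open $B$-orbit. The
Lie algebra $\mathfrak g$ acts on $\mathbb C[X]$ and $\mathbb C(X)$
by derivations. The algebra $A = {}^U\mathbb C[X]$ is finitely
generated \cite[Theorem~3.1]{Had}. We put $Y = \Spec A$ and define
the morphism $\pi_U \colon X \to Y$ and the weight semigroup
$\Lambda_+$ as in the introduction. We let $r$ be the dimension of
the rational vector space $\mathbb Q\Lambda_+$ spanned
by~$\Lambda_+$.

For $\lambda \in \Lambda_+$, choose a highest weight vector
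$f_\lambda \in \mathbb C[X]$ of weight~$\lambda$. It is unique up to
a scalar, because the ratio of two such vectors is constant on the
open $B$-orbit. Hence
\begin{equation} \label{eq_A}
A = \bigoplus_{\lambda \in \Lambda_+} \mathbb C f_\lambda,
\qquad
f_\lambda f_\mu \in \mathbb C^\times f_{\lambda+\mu}.
\end{equation}
It follows that $\Lambda_+$ is finitely generated and $\dim Y = r$.
Since $G$ is semisimple, a sum of nonzero dominant weights is
nonzero, so the functions $f_\lambda$ with $\lambda \ne 0$ span a
maximal ideal $\mathfrak m \subset A$. The fiber of $\pi_U$ over the
corresponding point of $Y$ is the \textit{null fiber}
$$
\mathcal N = \{x \in X \mid f_\lambda(x) = 0 \text{ for all }
\lambda \in \Lambda_+ \setminus \{0\}\}.
$$

We shall use three standard geometric facts. Every component of the
common zero set of $k$ regular functions on an irreducible variety
has codimension at most~$k$ (Krull's theorem). Near a smooth point, a
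prime divisor is defined by one equation. On a normal variety, a
rational function that has no pole along any prime divisor is
regular.

\section{Reformulation of the main theorem} \label{sec_reform}

We shall prove Theorem~\ref{thm_main} in the following form.

\begin{theorem} \label{thm_reform}
Let $X$ be an affine spherical variety. Suppose that $\pi_U$ is
equidimensional and $\mathcal N$ contains a smooth point of~$X$. Then
the cone $\mathbb Q_+\Lambda_+$ is generated by linearly independent
weights $\lambda_1, \ldots, \lambda_r \in \Lambda_+$ with pairwise
disjoint supports.
\end{theorem}

\begin{proof}[Deduction of Theorem~\textup{\ref{thm_main}}]
The variety $X = G/H$ is smooth, and $\mathcal N \ne \varnothing$
because $\pi_U$ is surjective. So Theorem~\ref{thm_reform} applies
and gives~(a).

Suppose that $Y$ is an affine space. Then
$\dim \mathfrak m/\mathfrak m^2 = r$. By~\eqref{eq_A}, this dimension
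is the number of indecomposable nonzero elements of~$\Lambda_+$.
These $r$ elements generate the semigroup $\Lambda_+$, so each of the
$r$ extremal rays $\mathbb Q_+\lambda_i$ of the weight cone contains
one of them. They are therefore positive multiples of
$\lambda_1, \ldots, \lambda_r$ and have pairwise disjoint supports.
This gives~(b).
\end{proof}

\section{Simpliciality of the weight cone} \label{sec_cone}

In this section we prove the first half of Theorem~\ref{thm_reform}.

\begin{proposition} \label{prop_cone}
Suppose that $\mathcal N$ has codimension $r$ and contains a smooth
point $x$ of~$X$. Then the cone $\mathbb Q_+\Lambda_+$ is generated
by linearly independent weights
$\lambda_1, \ldots, \lambda_r \in \Lambda_+$.
\end{proposition}

\begin{proof}
Consider finite sets of prime divisors passing through $x$ such that
every $f_\lambda$ with $\lambda \ne 0$ vanishes identically on at
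least one divisor of the set. Such sets exist by~\eqref{eq_A}: for
each of finitely many nonzero generators $\lambda$ of $\Lambda_+$,
take a component of the zero set of $f_\lambda$ that contains~$x$.
Let $\{D_1, \ldots, D_m\}$ be a minimal set of this kind.

The intersection $D_1 \cap \ldots \cap D_m$ contains $x$, lies in
$\mathcal N$, and is defined near $x$ by $m$ equations. Hence
$m \ge r$.

By~\eqref{eq_A}, the map $\lambda \mapsto \ord_{D_i} f_\lambda$ is
additive, so it extends to a linear function $v_i$
on~$\mathbb Q\Lambda_+$. This function is nonnegative on~$\Lambda_+$.
By minimality, for each $i$ there is a nonzero
$\lambda_i \in \Lambda_+$ with $v_j(\lambda_i) = 0$ for all
$j \ne i$, and then $v_i(\lambda_i) > 0$. The weights
$\lambda_1, \ldots, \lambda_m$ are thus linearly independent. As
$m \ge r$, we get $m = r$, and they form a basis
of~$\mathbb Q\Lambda_+$. The coordinates of any
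$\lambda \in \Lambda_+$ in this basis are the nonnegative numbers
$v_i(\lambda)/v_i(\lambda_i)$.
\end{proof}

Whenever linearly independent generators
$\lambda_1, \ldots, \lambda_r \in \Lambda_+$ of the weight cone are
given, we put $f_i = f_{\lambda_i}$ and write $Z_i \subset X$ for the
zero set of~$f_i$.

\begin{lemma} \label{lem_finite}
In this situation, every $f_\lambda$ has a positive power that is
proportional to a monomial in $f_1, \ldots, f_r$. The morphism
$Y \to \mathbb C^r$ given by $f_1, \ldots, f_r$ is finite and
surjective.
\end{lemma}

\begin{proof}
Some positive multiple of $\lambda$ is a combination of the
$\lambda_i$ with nonnegative integer coefficients, so the first claim
follows from~\eqref{eq_A}. Hence $A$ is integral over
$\mathbb C[f_1, \ldots, f_r]$. The latter is a polynomial algebra,
since distinct monomials have distinct weights.
\end{proof}

\section{Disjointness of the supports} \label{sec_supports}

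The second half of Theorem~\ref{thm_reform} is the following
proposition.

\begin{proposition} \label{prop_supports}
Suppose that $\pi_U$ is equidimensional and the cone
$\mathbb Q_+\Lambda_+$ is generated by linearly independent weights
$\lambda_1, \ldots, \lambda_r \in \Lambda_+$. Then these weights have
pairwise disjoint supports.
\end{proposition}

\begin{proof}
Assume the contrary. After renumbering, there is a simple root
$\alpha$ with $\lambda_1(h_\alpha) > 0$ and
$\lambda_2(h_\alpha) > 0$. Put
$X_0 = X \setminus (Z_3 \cup \ldots \cup Z_r)$. By
Lemma~\ref{lem_finite}, the morphism
$(f_1, \ldots, f_r) \colon X \to \mathbb C^r$ is equidimensional.
Taking the preimages of the coordinate subspaces of codimension $2$
and of the point $(0,0,1,\ldots,1)$, we obtain
\begin{gather}
\codim (Z_i \cap Z_j) \ge 2 \quad \text{for } i \ne j,
\label{eq_codim}\\
Z_1 \cap Z_2 \cap X_0 \ne \varnothing. \label{eq_meet}
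\end{gather}

\textit{Step}~1. Consider the rational functions
$$
u_i = \frac{e_{-\alpha} f_i}{\lambda_i(h_\alpha)\, f_i}
\quad (i = 1,2), \qquad u = u_1 - u_2.
$$
The function $u_i$ has $T$-weight $-\alpha$ and is regular
outside~$Z_i$. For every simple root $\beta$ we have
$e_\beta f_i = 0$, whence
$e_\beta e_{-\alpha} f_i = [e_\beta, e_{-\alpha}] f_i$. Therefore
\begin{equation} \label{eq_derivatives}
e_\alpha u_i = 1, \qquad e_\beta u_i = 0 \quad
\text{for all simple roots } \beta \ne \alpha.
\end{equation}
By complete reducibility there is a $G$-equivariant projection of
$\mathbb C[X]$ onto the constants. It annihilates
$e_\alpha\mathbb C[X]$, so $1 \notin e_\alpha\mathbb C[X]$. Thus
$u_i$ is not regular on~$X$, and it has a pole along some component
$E_i$ of~$Z_i$. By~\eqref{eq_codim}, $E_i$ lies in no $Z_j$ with
$j \ne i$. Hence $u$ has poles along both $E_1$ and~$E_2$. In
particular, $u \ne 0$.

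\textit{Step}~2. The nonzero function $f_1 f_2 u$ is regular on $X$
and has weight $\lambda_1 + \lambda_2 - \alpha$.
By~\eqref{eq_derivatives} it is annihilated by all simple root
vectors. These generate $\mathfrak u$, so $f_1 f_2 u$ is a highest
weight vector. Applying Lemma~\ref{lem_finite} to it, we get
$$
(1/u)^N = c f_1^{k_1} \cdots f_r^{k_r}
$$
with $c \in \mathbb C^\times$, an integer $N > 0$, and
$k_1, \ldots, k_r \in \mathbb Z$. The left-hand side has positive
order along $E_1$, and $f_1$ is the only one of the $f_j$ that
vanishes on~$E_1$. Hence $k_1 > 0$, and in the same way $k_2 > 0$. As
$X$ is normal, it follows that $1/u$ is regular on $X_0$ and vanishes
on $(Z_1 \cup Z_2) \cap X_0$.

\textit{Step}~3. On $X_0$, consider the rational function
$$
a = \frac{u_1}{u} = 1 + \frac{u_2}{u}.
$$
The first expression shows that $a$ is regular outside $Z_1$ and
equals $0$ on $(Z_2 \setminus Z_1) \cap X_0$. The second shows that
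$a$ is regular outside $Z_2$ and equals $1$ on
$(Z_1 \setminus Z_2) \cap X_0$. By~\eqref{eq_codim} and normality,
$a$ is regular on all of~$X_0$. Again by~\eqref{eq_codim}, the
hypersurfaces $Z_1$ and $Z_2$ have no common component, so by
continuity $a = 0$ on $Z_2 \cap X_0$ and $a = 1$ on $Z_1 \cap X_0$.
This contradicts~\eqref{eq_meet}.
\end{proof}

Propositions \ref{prop_cone} and~\ref{prop_supports} together give
Theorem~\ref{thm_reform}. This completes the proof of
Theorem~\ref{thm_main}.

\begin{remark}
The function $f_1 f_2 u$ is, up to a scalar, the first transvectant
of classical invariant theory. The functions denoted by $f_3$ in
\cite[\S\,9, Case~2, items $1^\circ$, $3^\circ$, $5^\circ$]{Avd2} are
explicit instances of it, and there it is used that they vanish
wherever $f_1 = f_2 = 0$. Step~1 is also close to Luna's analysis of
a simple root that moves two $B$-stable divisors~\cite{Lu}.
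\end{remark}

\section{The null fiber and the open orbit} \label{sec_null}

For a quasi-affine space $G/H$ the variety $X$ may be singular. In
this section we show that the smooth point required in
Theorem~\ref{thm_reform} exists nevertheless. The idea of moving an
element of a stabilizer into the dominant chamber is taken from
\cite[Proposition~1]{Avd2}, where the element is semisimple. We use
an $\mathfrak{sl}_2$-triple to allow for a nilpotent part.

\begin{proposition} \label{prop_null}
For every affine spherical variety $X$, the null fiber $\mathcal N$
meets the open $G$-orbit.
\end{proposition}

\begin{proof}
Let $x$ be a point of the open $B$-orbit and $\mathfrak g_x$ the Lie
algebra of its stabilizer in~$G$. Since
$\mathfrak b + \mathfrak g_x = \mathfrak g$, the projection of
$\mathfrak g_x$ to each simple ideal of $\mathfrak g$ is nonzero.
Choose $\xi \in \mathfrak g_x$ all of whose projections to the simple
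ideals are nonzero. We are free to replace the pair $(x, \xi)$ by
$(gx, (\Ad g)\xi)$ with $g \in G$.

Let $s$ and $e$ be the semisimple and nilpotent parts of~$\xi$. The
Jacobson--Morozov theorem, applied in the reductive centralizer of
$s$, gives an $\mathfrak{sl}_2$-triple $(e, h, e')$ commuting
with~$s$. (If $e = 0$, put $h = e' = 0$.) After conjugation,
$s, h \in \mathfrak t$. Let $\mathfrak t_{\mathbb R}$ be the real
span of the coroots and
$\re \colon \mathfrak t \to \mathfrak t_{\mathbb R}$ the
corresponding real part. Note that $h \in \mathfrak t_{\mathbb R}$.
In each simple ideal, at least one of $s$ and $h$ has a nonzero
projection. Hence for all $c \in \mathbb C$ outside finitely many
real lines, the element
$$
z = \re(cs) + h \in \mathfrak t_{\mathbb R}
$$
has a nonzero projection to each simple ideal. Fix such a~$c$.
Conjugating by the normalizer of $T$, we may assume that $z$ is
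dominant. A fundamental weight is a combination of all the simple
roots of its simple ideal with positive coefficients, so
$\lambda(z) > 0$ for every nonzero dominant weight~$\lambda$.

Now let $\lambda \in \Lambda_+ \setminus \{0\}$. In the $G$-module
generated by $f_\lambda$, let $M$ be the eigenspace of $s$ with
eigenvalue~$\lambda(s)$. It contains $f_\lambda$ and is stable under
$e$, $h$,~$e'$. If $\lambda(s) \ne 0$, then $\xi = s + e$ is
invertible on~$M$. If $\lambda(s) = 0$, then $\xi$ acts on $M$ as $e$
and $\lambda(h) = \lambda(z) > 0$; in a finite-dimensional
$\mathfrak{sl}_2$-module, every vector of positive weight lies in the
image of~$e$. In both cases $f_\lambda = \xi f$ for some $f \in M$.
The vector field of $\xi$ vanishes at $x$, so $f_\lambda(x) = 0$.
Thus $x \in \mathcal N$.
\end{proof}

\section{The case of quasi-affine spaces} \label{sec_qa}

It remains to prove the converse of Theorem~\ref{thm_reform}. The
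statement is essentially Panyushev's~\cite{Pan1}. Our proof uses the
standard device of enlarging $B$-stable subvarieties by minimal
parabolic subgroups (see, for example,~\cite{Kn2}).

We need a consequence of Rosenlicht's theorem and of the fact that
every rational invariant of a unipotent group on an affine variety is
a ratio of regular invariants (see \cite[\S\S\,2.3, 3.2]{PV}). If $Z$
is an irreducible affine $U$-variety and $d(Z)$ is the largest
dimension of a $U$-orbit in $Z$, then
\begin{equation} \label{eq_ros}
\dim Z = d(Z) + \trdeg {}^U\mathbb C[Z].
\end{equation}

\begin{proposition} \label{prop_converse}
Suppose that the cone $\mathbb Q_+\Lambda_+$ is generated by elements
of $\Lambda_+$ with pairwise disjoint supports. Then $\pi_U$ is
equidimensional.
\end{proposition}

\begin{proof}
The nonzero generators are linearly independent. Denote them by
$\lambda_1, \ldots, \lambda_r$ and use the notation
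of~\S\,\ref{sec_cone}.

\textit{Step}~1. We claim that if $k$ of the functions $f_i$ vanish
on an irreducible closed $B$-stable subset $Z \subset X$, then
$\codim Z \ge k$. We argue by induction on $\codim Z$.

Suppose that $Z$ is $G$-stable; this includes the case $Z = X$. By
complete reducibility, the restriction map $A \to {}^U\mathbb C[Z]$
is surjective, so Lemma~\ref{lem_finite} gives
$\trdeg {}^U\mathbb C[Z] \le r - k$. By~\eqref{eq_ros},
$$
\dim Z \le d(X) + r - k = \dim X - k.
$$

If $Z$ is not $G$-stable, then for some simple root $\alpha$ it is
not stable under the minimal parabolic subgroup $P_\alpha \supset B$.
The closure $Z'$ of $P_\alpha Z$ is irreducible, $B$-stable, and
strictly larger than~$Z$. Since the supports are disjoint, all the
$f_i$ but at most one satisfy $\lambda_i(h_\alpha) = 0$ and are
therefore $P_\alpha$-semi-invariant. So at least $k-1$ of them vanish
on $Z'$, and $\codim Z \ge \codim Z' + 1 \ge k$ by induction.

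\textit{Step}~2. For $I \subset \{1, \ldots, r\}$, put
$Z_I = \bigcap_{i \in I} Z_i$. This set contains $\mathcal N$, so it
is nonempty by Proposition~\ref{prop_null}. By Step~1 and Krull's
theorem, all its components have codimension~$|I|$. Let
$Y_I \subset Y$ be the set of points at which $f_i$ vanishes exactly
for $i \in I$. Its preimage $\pi_U^{-1}(Y_I)$ is obtained from $Z_I$
by removing the sets $Z_{I \cup \{j\}}$, $j \notin I$, which have
smaller dimension. Hence this preimage is nonempty and has dimension
$\dim X - |I|$.

By Lemma~\ref{lem_finite}, $\dim Y_I = r - |I|$, and the same
functions $f_\lambda$ are nonzero at all points of~$Y_I$. For
$y, y' \in Y_I$, the map $\lambda \mapsto f_\lambda(y)/f_\lambda(y')$
is a homomorphism from the semigroup of these $\lambda$
to~$\mathbb C^\times$. It extends to the character lattice of $T$,
and so defines an element of $T$ that takes $y$ to~$y'$. Thus $Y_I$
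is a single $T$-orbit. As $\pi_U$ is $T$-equivariant, its fibers over
$Y_I$ are isomorphic to one another. They are therefore nonempty and
have dimension $\dim X - r$. The sets $Y_I$ cover~$Y$, which finishes
the proof.
\end{proof}

The open $G$-orbit consists of smooth points. So
Theorem~\ref{thm_reform} and Propositions \ref{prop_null}
and~\ref{prop_converse} yield the following criterion.

\begin{corollary} \label{cor_criterion}
For an affine spherical variety of a connected semisimple group,
$\pi_U$ is equidimensional if and only if the weight cone is
generated by elements of $\Lambda_+$ with pairwise disjoint supports.
\end{corollary}

\begin{proof}[Proof of Theorem~\textup{\ref{thm_qa}}]
The variety $X = \Spec \mathbb C[G/H]$ is normal and contains $G/H$
as an open orbit. It is thus an affine spherical variety with weight
semigroup $\Lambda_+(G/H)$, and Corollary~\ref{cor_criterion} gives
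the equivalence of (1) and~(2). If these conditions hold and $Y$ is
an affine space, then $G/H$ is excellent by the argument
of~\S\,\ref{sec_reform}. Conversely, if $G/H$ is excellent, then
$\Lambda_+(G/H)$ is generated by linearly independent weights, and
$A$ is a polynomial algebra by~\eqref{eq_A}.
\end{proof}

\begin{remark}
All the results remain true if surjectivity is omitted from the
definition of equidimensionality. Indeed, suppose only that every
nonempty fiber of $\pi_U$ has dimension $\dim X - r$. The weight cone
is simplicial by Propositions \ref{prop_null} and~\ref{prop_cone},
and Lemma~\ref{lem_finite} then gives $\codim Z_I \ge |I|$ for
all~$I$. With this inequality in place of Step~1, Step~2 of the proof
of Proposition~\ref{prop_converse} shows that $\pi_U$ is surjective.
\end{remark}

\end{document}
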